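# The large $N$ limit of Yang-Mills matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the bosonic Yang-Mills matrix integral with $D$ matrices and no mass term. Its moments have been estimated by Monte Carlo, by bootstrap methods and by the $1/D$ expansion, all of which take the large $N$ limit for granted. For every $D\ge3$, we prove that all moments stay bounded as $N\to\infty$ at fixed 't Hooft coupling, despite the flat directions, and that every limit point is a bounded solution of the planar loop equations. We then prove that these equations have exactly one bounded solution when $D$ is sufficiently large. For such $D$, the large $N$ limit exists, factorizes and preserves $O(D)$. We also establish the first two terms of the $1/D$ expansion of the second and fourth moments, with an error bound.

## 1 Introduction

Our aim is to put the large $N$ limit of Yang-Mills matrix models on a firm footing. The motivation comes from Jha's Monte Carlo (MC) study of unsolved multi-matrix models [1]. For the massless model with ten matrices and $N=300$, it found that the extent of the scalars is $R^2=0.361(2)\sqrt\lambda$. The factor $\sqrt\lambda$ follows from scaling. It is much less clear that the coefficient stays finite as $N$ grows, or that it converges, because the action vanishes on commuting matrices of any size.

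The model is the bosonic part of the IKKT model [2], with $D$ left arbitrary. Krauth and Staudacher found numerically that the integral converges, and argued that its eigenvalue density has a power-law tail [3]. Austing and Wheater then proved which moments are finite at each fixed $N$ [4], with constants that depend on $N$. Hotta, Nishimura and Tsuchiya argued from the one-loop attraction between eigenvalues that $R^2$ should be bounded in $N$ for $D\ge4$ [5]. For $D=3$, their perturbative argument allows a growth like $N^{1/6}$, although their simulations showed none. They also developed a formal $1/D$ expansion.

More recently, Li and Su applied the positivity bootstrap [6] to this model and obtained islands, some as precise as MC [7]. Using a truncation due to Schwartz and an ansatz for the free cumulants, Su has taken the $1/D$ series to relative order $D^{-4}$ [8]. Both works start from the planar equations, so they assume finite limiting moments, factorization and unbroken $O(D)$. Further simulations can be found in Ref. [9].

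On the mathematical side, large $N$ limits are known to exist for convex potentials [10]. Uniform bounds are known for "trapping" potentials [11] and for Lipschitz perturbations of a Gaussian [12]. The pure commutator potential belongs to none of these classes. We prove the uniform bounds for every $D\ge3$, and all three of the above assumptions for large $D$. To our knowledge, neither was known before.

The article is arranged as follows. In Sec. 2, we recall the loop equations and state the results. In Sec. 3, we turn the one-loop attraction into an inequality valid at finite $N$ and use it to bound the moments. In Sec. 4, we prove uniqueness for large $D$ and compute the extent. Two technical steps are given in Appendices A and B. A few elementary steps are set as exercises, and all of them are solved in Appendix C.

## 2 Yang-Mills models - Loop equations and results

### 2.1 Finite $N$ - Integration by parts

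Let $X_1,\dots,X_D$ be traceless Hermitian $N\times N$ matrices, with $D\ge3$. Expectations $\langle\cdot\rangle$ are taken with the normalized weight $e^{-S}$, where

$$S=-\frac{N}{4\lambda}\sum_{i<j}\mathrm{Tr}[X_i,X_j]^2 .\tag{2.1}$$

We write $\mathrm{tr}=\mathrm{Tr}/N$ and $t_p=\langle\mathrm{tr}X_1^p\rangle$. The observables of Ref. [1] are $R^2=t_2$ and $R^4=t_4$. Since $t_p\propto\lambda^{p/4}$, we set $\lambda=1/2$ in all proofs.

We use $(A,B)=\mathrm{tr}A^*B$ and $\|A\|_p=(\mathrm{tr}|A|^p)^{1/p}$, and write $\|\cdot\|$ for the operator norm. For tuples, the inner product is summed over components. The symbol $A\otimes B$ stands for the map $Z\mapsto AZB$. We denote by $\mathrm{tr}_2$ the trace of a linear map divided by $N^2$, so that $\mathrm{tr}_2(A\otimes B)=\mathrm{tr}A\,\mathrm{tr}B$. The derivative of a word $P$ is $\partial_iP=\sum_{P=AX_iB}A\otimes B$. We also define

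$$\nabla_i=[X_i,\cdot\,],\quad L=\sum_i\nabla_i^2,\quad L_i=L-\nabla_i^2,\quad Q=\sum_iX_i^2,\quad \Phi=\sum_iX_i\otimes X_i .$$

With $F=(F_{ij})_{i<j}$ and $F_{ij}=[X_i,X_j]$, the action is $S=\frac12N^2\|F\|_2^2$. Its gradient is $N^2\xi$, where

$$\xi_i=L_iX_i=\{Q,X_i\}-2\Phi(X_i),\qquad \partial_i\xi_j=\delta_{ij}L+\nabla_j\nabla_i-2\nabla_i\nabla_j.\tag{2.2}$$

We need one input from Ref. [4]: for $N\ge4$, polynomials of degree less than $2N(D-2)-3D+4$ are integrable against $e^{-S}$. Consider a locally Lipschitz vector field $\eta$ which, together with its derivative, grows at most like a fixed power. For $N$ large, integration by parts has no boundary term and gives

$$\sum_i\langle\mathrm{tr}\,\xi_i\eta_i\rangle=N^{-2}\langle\mathrm{div}\,\eta\rangle .\tag{2.3}$$

The divergence is the trace of the Jacobian on traceless matrices. For a polynomial $P$, this gives the loop equation

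$$\langle\mathrm{tr}\,\xi_iP\rangle=\langle\mathrm{tr}_2\,\partial_iP\rangle-N^{-2}\big\langle\mathrm{tr}\,[(\partial_iP)(1)]\big\rangle.\tag{2.4}$$

Finally, a function $f(u,v)$ will act on matrices through $u=X_1\otimes1$ and $v=1\otimes X_1$. If $X_1$ is diagonal with eigenvalues $\mu_a$, then $f$ multiplies the entry $(a,b)$ by $f(\mu_a,\mu_b)$. For any smooth $g$,

$$\mathrm{tr}\,\xi_1\,g(X_1)=\sum_{j\ge2}\Big(F_{1j},\frac{g(u)-g(v)}{u-v}F_{1j}\Big).\tag{2.5}$$

For $g(u)=u^{p+1}$, the divided difference is $h_p=\sum_{k=0}^pu^kv^{p-k}$.

### 2.2 Planar limit - Master fields

By a *master field* we mean a tuple of bounded self-adjoint operators $X_i$, generating a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$, such that

$$\tau(X_i)=0,\qquad\tau(\xi_iP)=\tau_2(\partial_iP)\quad\text{for all }i\text{ and all polynomials }P.\tag{2.6}$$

Here $\tau_2=\tau\otimes\tau$. Master fields with the same moments are identified, and no $O(D)$ symmetry is assumed. We refer to Ref. [13] for background on free probability.

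**Result 1.** *Let $D\ge3$. For every even $p$ there are constants $C$ and $N_0$, depending only on $D$ and $p$, such that $t_p\le C\lambda^{p/4}$ for all $N\ge N_0$. In particular, for large $N$,*

$$(1-N^{-2})\sqrt{\frac{\lambda}{D-1}}\le R^2\le C_D\sqrt\lambda.\tag{2.7}$$

*The random family $(\mathrm{tr}P)_P$ is tight as $N\to\infty$. Each subsequential limit in law is almost surely the family of moments of a master field.*

**Result 2.** *There is a constant $D_0$ such that for $D\ge D_0$ there is exactly one master field. It is $O(D)$ invariant, and for all polynomials $P_1,\dots,P_k$,*

$$\lim_{N\to\infty}\langle\mathrm{tr}P_1\cdots\mathrm{tr}P_k\rangle=\tau(P_1)\cdots\tau(P_k).\tag{2.8}$$

*Moreover,*

$$\lim_{N\to\infty}R^2=\sqrt{\frac\lambda D}\Big(1+\frac7{6D}+O(D^{-3/2})\Big),\qquad\lim_{N\to\infty}R^4=\frac\lambda D\Big(2+\frac5D+O(D^{-3/2})\Big).\tag{2.9}$$

The coefficients in (2.9) are those of the formal expansion [5, 7]. What is new is that the limits exist and obey this expansion.

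The lower bound in (2.7) is an elementary positivity bound. By (2.4), we have $\langle\mathrm{tr}\,\xi_1X_1\rangle=1-N^{-2}$ and $\langle\mathrm{tr}\,\xi_1^2\rangle=2(D-1)t_2$, and the bound follows from Cauchy-Schwarz.

## 3 Bounds uniform in $N$

A moment can be large because a few eigenvalues escape, or because the whole spectrum spreads. We treat the two possibilities in turn. In this section, $C$ depends only on $D$, and any further dependence is shown by subscripts.

### 3.1 Tails: Controlling high moments by low ones

> $\bullet$ **Exercise 1:** Show that $h_p\ge\frac12\max(|u|,|v|)^p$ for even $p$. For even $p\ge6$, set
> $$A=u^{p-1}-v^{p-1},\qquad B=\tfrac54(u^{p-2}+v^{p-2})+7(u^{p-4}v^2+u^2v^{p-4}).$$
> Show that $A^2\le h_pB$, and that for $1/(p-1)\le\epsilon<1$,
> $$u^{p-2}\le2\epsilon\,h_{p-2}+2\epsilon^{-2}(u-v)^2h_{p-4}.\tag{3.1}$$

Fix an even $p>20D$. Let $M_k$ be the maximum of $\mathrm{tr}|\theta\cdot X|^k$ over unit vectors $\theta\in\mathbb R^D$, and set

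$$\mathcal E_p=\sum_{k=2}^{p-2}M_kM_{p-k}+\sum_{k=0}^{p-4}M_kM_{p-4-k}.$$

Since $\mathrm{tr}X_1=0$, Eqs. (2.4) and (2.5) give

$$\sum_{j\ge2}\langle(F_{1j},h_pF_{1j})\rangle\le2t_p+\langle\mathcal E_p\rangle,\qquad\sum_{j\ge2}\langle(F_{1j},h_{p-4}F_{1j})\rangle\le\langle\mathcal E_p\rangle.\tag{3.2}$$

We now bound the first sum from below. Since $A^2\le h_pB$,

$$(F_{1j},h_pF_{1j})\ge2\,\mathrm{Re}(\xi_j,AF_{1j})-(\xi_j,B\xi_j).$$

We apply the loop equation for $X_j$ to both terms. The $N^{-2}$ corrections vanish, because $u-v$ and $L_j$ annihilate the identity. The first term gives $2\,\mathrm{tr}_2[(u-v)A]=4\,\mathrm{tr}X_1^p$.

The second term gives $\mathrm{tr}_2(BL_j)$, whose single-trace part is $\frac52\sum_{k\ne j}\mathrm{tr}X_1^{p-2}X_k^2$. Each of its nonzero double-trace terms has both factors of degree at least two, and is bounded by a multiple of $\mathcal E_p$ by Hölder's inequality. Hence

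$$\langle(F_{1j},h_pF_{1j})\rangle\ge\tfrac32t_p-\tfrac52\sum_{k\ne1,j}\langle\mathrm{tr}X_1^{p-2}X_k^2\rangle-C\langle\mathcal E_p\rangle.\tag{3.3}$$

The mixed moments are controlled by rotations. For $k\ne1$,

$$\frac{d^2}{d\varphi^2}\,\mathrm{tr}(X_1\cos\varphi+X_k\sin\varphi)^p\Big|_{\varphi=0}=p\big[(X_k,h_{p-2}X_k)-\mathrm{tr}X_1^p\big],\tag{3.4}$$

and this has mean zero. With $\epsilon=1/(20D)$, Eqs. (3.1) and (3.2) therefore give

$$\langle\mathrm{tr}X_1^{p-2}X_k^2\rangle\le\frac{t_p}{10D}+C\langle\mathcal E_p\rangle.$$

The right side of (3.3) is thus at least $\frac54t_p-C\langle\mathcal E_p\rangle$. We sum over $j$ and compare with (3.2). Since $\frac54(D-1)>2$, we obtain

$$t_p\le C\langle\mathcal E_p\rangle,\tag{3.5}$$

with $C$ independent of $p$.

Now $\langle\mathcal E_p\rangle\le C_p(1+\langle\|X_1\|_{p-2}^p\rangle)$. By interpolation, $\|X_1\|_{p-2}\le\gamma\|X_1\|_p+C_{p,\gamma}\|X_1\|_1$ for any $\gamma>0$. As $t_p$ is finite for large $N$, we can absorb the first term and find

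$$t_p\le C_p\big(1+\langle\|X_1\|_1^p\rangle\big).\tag{3.6}$$

### 3.2 Bulk: The one-loop attraction as an inequality

At one loop, a distant pair of eigenvalues has one gauge mode and $D-2$ transverse modes among $X_2,\dots,X_D$. The gauge mode cancels the Vandermonde repulsion, and the transverse modes attract. We prove a version of this statement by a Cramér-Rao type argument, without expanding around any background.

Fix $m\ge1$ and set $G_0=(L+m)^{-1}$ and $G_1=(\nabla_1^2+m)^{-1}$. Let $w(u,v)\in[0,1]$ be a symmetric function, which may itself depend on $X_1$. Let $\Psi(X_1)\ge0$ be a weight of polynomial growth. We claim that

$$\Big\langle\Psi\sum_{j\ge2}(F_{1j},wF_{1j})\Big\rangle\ge\Big\langle\Psi\Big(\mathrm{tr}_2\big[w\nabla_1\big(G_1+(D-2)G_0\big)\nabla_1\big]-\frac Cm\|F\|_2\Big)\Big\rangle.\tag{3.7}$$

To prove this, let $d$ be the Jacobian of $F$ with respect to $X_2,\dots,X_D$. Thus $(d\eta)_{ij}=\nabla_i\eta_j-\nabla_j\eta_i$ with $\eta_1=0$, and $d^*F=(\xi_j)_{j\ge2}$. Set

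$$G=(d^*d+m)^{-1},\qquad\Pi=dGd^*,$$

so that $0\le\Pi\le1$. Let $\hat w$ act as $w$ on the components $(1j)$ and as zero on the others. Positivity of $\hat w$ on $F-\Pi F$ gives

$$(F,\hat wF)\ge\mathrm{Re}\,(d^*F,\eta),\qquad\eta=Gd^*\hat w(2-\Pi)F.$$

We apply (2.3) to $\Psi\eta$. Since $X_1$ is not varied, neither $\Psi$ nor $w$ is differentiated. All the Jacobians below annihilate the identity, so we may take their traces over all matrices. When the derivative falls on $F$, we get

$$\mathrm{tr}_2[\hat w(2\Pi-\Pi^2)]\ge\mathrm{tr}_2[\hat w\Pi]=\sum_{j\ge2}\mathrm{tr}_2[w\nabla_1G_{jj}\nabla_1].$$

For the other terms, consider the self-adjoint operator $\mathcal D=\left(\begin{smallmatrix}0&d^*\\d&0\end{smallmatrix}\right)$, which is linear in $X$. Its resolvents $\mathcal R_\pm=(\mathcal D\pm i\sqrt m)^{-1}$ have norm at most $m^{-1/2}$. The operator $Gd^*$ is a block of $\frac12(\mathcal R_++\mathcal R_-)$, and $1-\Pi$ is a block of $\frac{i\sqrt m}2(\mathcal R_+-\mathcal R_-)$.

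Differentiating these in a direction $H$ produces at most $C$ maps of the form $H\mapsto T[H,Z]$, with $\|T\|\,\|Z\|_2\le C\|F\|_2/m$. The map $\mathrm{ad}Z=[Z,\cdot\,]$ satisfies

$$\mathrm{tr}_2|\mathrm{ad}Z|^2\le2\|Z\|_2^2,\tag{3.8}$$

so each of these terms contributes at most $C\|F\|_2/m$.

Finally, we show in Appendix A that

$$\sum_{j\ge2}\nabla_1G_{jj}\nabla_1=\nabla_1\big(G_1+(D-2)G_0\big)\nabla_1+E,\qquad(\mathrm{tr}_2E^*E)^{1/2}\le\frac Cm\|F\|_2.\tag{3.9}$$

This completes the proof of (3.7).

### 3.3 Closing the bound

We compare (3.7) with an identity obtained by stretching the spectrum of $X_1$. Close pairs of eigenvalues can resist the attraction, so we stretch only where eigenvalues are scarce. Define

$$n(s)=\frac1N\sum_b\frac{m^2}{m^2+(s-\mu_b)^2},\qquad g(u)=\int_0^ue^{-m\,n(s)}ds,\qquad w=\frac{g(u)-g(v)}{u-v}.$$

Then $0\le w\le1$ and $\int(1-g')\le m\int n=\pi m^2$. For the weight we take

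$$\Psi=\Delta^p,\qquad\Delta=N^{-2}\sum_{a,b}|\mu_a-\mu_b|.$$

Note that $\|X_1\|_1\le\Delta\le2\|X_1\|_1$. We assume from now on that $N^2\ge m(4m+p)$.

Apply (2.3) to $\eta_1=\Psi g(X_1)$, with the other components zero. The divergence has three parts.

- Varying the argument of $g$ gives at most $N^2\Psi\,\mathrm{tr}_2w$.
- Varying the function $g$ gives at most $4m\Psi$, since it involves only diagonal entries and $|\partial g/\partial\mu_b|\le2m/N$.
- Varying $\Psi$ gives at most $p\Psi$, since $g$ is 1-Lipschitz.

By (2.5), the left side of (3.7) is therefore at most $\langle\Psi(\mathrm{tr}_2w+1/m)\rangle$. Similarly, the choice $\eta=\Psi X$ gives $2\langle\Psi\|F\|_2^2\rangle\le(D+1)\langle\Psi\rangle$. Using $1-\nabla_1G_1\nabla_1=mG_1$, we find

$$(D-2)\big\langle\Psi\,\mathrm{tr}_2[w\nabla_1G_0\nabla_1]\big\rangle\le\big\langle\Psi\,\mathrm{tr}_2[w\,mG_1]\big\rangle+\frac Cm\langle\Psi\rangle.\tag{3.10}$$

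Write $\mu_{ab}=\mu_a-\mu_b$ and $w_{ab}=w(\mu_a,\mu_b)$. On the right side of (3.10),

$$\mathrm{tr}_2[w\,mG_1]=N^{-2}\sum_{a,b}\frac{m\,w_{ab}}{\mu_{ab}^2+m}\le\frac3m.$$

Indeed, the pairs with $|\mu_{ab}|>m$ contribute at most $1/m$. Let $\alpha_a$ be the fraction of indices $b$ with $|\mu_{ab}|\le m$. Then $n(s)\ge\alpha_a/5$ for $|s-\mu_a|\le m$. The remaining pairs thus contribute at most $\max_\alpha\alpha e^{-m\alpha/5}\le2/m$.

On the left side, the diagonal matrix elements of $G_0$ satisfy $(G_0)_{ab,ab}\ge1/(L_{ab,ab}+m)$. We also have $\mathrm{tr}_2L=2\,\mathrm{tr}Q$ and

$$\sqrt{w_{ab}}\,|\mu_{ab}|\ge|g(\mu_a)-g(\mu_b)|\ge|\mu_{ab}|-\pi m^2.$$

By Cauchy-Schwarz,

$$\mathrm{tr}_2[w\nabla_1G_0\nabla_1]\ge\frac{U^2}V,\qquad U=(\Delta-\pi m^2)_+,\quad V=2\,\mathrm{tr}Q+m.$$

Since $D\ge3$ and $U\le\Delta$, Eq. (3.10) now gives $\langle U^{p+2}/V\rangle\le C\langle\Delta^p\rangle/m$. Considering separately the cases $U^2\ge V/\sqrt m$ and $U^2<V/\sqrt m$, we see that

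$$U^p\le\sqrt m\,U^{p+2}/V+(V/\sqrt m)^{p/2}.$$

Also $\langle\Delta^p\rangle\le2^pt_p$ and $\langle V^{p/2}\rangle\le C_p(t_p+m^{p/2})$. Altogether,

$$\langle\|X_1\|_1^p\rangle\le C_p\,m^{-1/2}\,t_p+C_{p,m}.$$

We insert this in (3.6) and choose $m$ large, depending only on $D$ and $p$. This bounds $t_p$ uniformly in $N$ for all even $p>20D$. The smaller moments follow from Hölder's inequality.

### 3.4 Limit points are master fields

The moment bounds make the family $(\mathrm{tr}P)_P$ tight, and all products of traces uniformly integrable.

> $\bullet$ **Exercise 2:** Show that $\langle|\mathrm{tr}\,\xi_iP-\mathrm{tr}_2\partial_iP|^2\rangle=O(N^{-2})$ for each polynomial $P$.

Thus any subsequential limit $\tau$ satisfies (2.6) almost surely. By Skorokhod's representation theorem, almost every realization of $\tau$ is also the limit of the traces of some sequence of matrix tuples. Fix such a realization. It remains to show that it is bounded.

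Set $b_k=\max_\theta\tau((\theta\cdot X)^{2k})$. For a given $p=2k>20D$, rotate so that the maximum is attained at $X_1$. We repeat the proof of (3.5) along the approximating sequence, without taking expectations. The loop equations now hold up to $o(1)$. By maximality, (3.4) is at most $o(1)$, and only this upper bound was needed. For odd $l$ we use $M_l^2\le M_{l-1}M_{l+1}$. The outcome is

$$b_k\le C\sum_{l=1}^{k-1}b_lb_{k-l}+C\sum_{l=0}^{k-2}b_lb_{k-2-l},\qquad k>10D.$$

For $z>0$, the sums $f_n=\sum_{k=1}^nb_kz^k$ therefore satisfy

$$f_n\le f_{10D}+Cf_{n-1}^2+Cz^2(1+f_{n-1})^2.$$

If $z$ is small enough, induction gives $f_n\le1/(2C)$ for all $n$. So $b_k$ grows at most exponentially, and by Hölder's inequality so do all the moments of $\tau$. The GNS construction then realizes $\tau$ by bounded operators [13, Sec. 5.2]. This proves Result 1.

## 4 Models with many matrices

We now study an arbitrary master field. In this section, $C$, $c>0$ and the constants in $O(\cdot)$ are absolute, and $D$ is larger than an absolute constant. For operators, $O(\cdot)$ refers to the operator norm. We write $L^2_0$ for the traceless part of $L^2(\mathcal M,\tau)$, and set

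$$K=\|Q\|,\qquad\rho=\max_{|\theta|=1}\|\theta\cdot X\|.$$

> $\bullet$ **Exercise 3:** Let $Y$ be bounded and self-adjoint. Suppose that $\tau(Y^{n+2})\le\sigma^2\sum_{k=0}^n\tau|Y|^k\,\tau|Y|^{n-k}$ for all even $n\ge0$. Show that $\|Y\|^2\le8\sigma^2$.

As a first application, take $f=(u-v)^2h_n\ge0$, for which $\tau_2f=2\tau(X_1^{n+2})$. For $j\ge2$, Eq. (2.6) gives $(\xi_j,fX_j)=\tau_2f$ and $(\xi_j,f\xi_j)=\tau_2(fL_j)\le4K\tau_2f$. By Cauchy-Schwarz,

$$(F_{1j},h_nF_{1j})=(X_j,fX_j)\ge\tau(X_1^{n+2})/(2K).$$

By (2.5) and (2.6), the sum of the left side over $j$ is $\tau_2h_n$. So Exercise 3 applies with $\sigma^2=2K/(D-1)$. A rotated master field is again a master field, and hence

$$\rho^2\le24K/D.\tag{4.1}$$

### 4.1 Creation and annihilation operators

The operators below appear in the interacting Cuntz algebras of Halpern and Schwartz [14] and in Voiculescu's theory of conjugate variables [15]. We derive the relations that we need.

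Let elements of $\mathcal M$ act on $L^2$ by left multiplication, and let $\Pi_0$ be the projection on the constants. On polynomials, define $a_i=(\tau\otimes1)\partial_i$. Applying (2.6) to a product of two polynomials gives $\xi_i=a_i+a_i^*$.

The Leibniz rule and (2.6) give $a_i(\xi_jZ)=H_{ij}Z+a_ia_jZ$, where $H_{ij}=(\tau\otimes1)\partial_i\xi_j$. By (2.2), this means that

$$a_ia_j^*=H_{ij}=\delta_{ij}(Q+\tau Q)-\tau(X_iX_j)+X_iX_j-2X_jX_i.$$

The operator matrix $H$ has norm at most $2K+4D\rho^2\le CK$. So the $a_i$ are bounded, with

$$\Big\|\sum_ia_i^*a_i\Big\|\le CK,\qquad\|\xi_i\|\le C\sqrt K.\tag{4.2}$$

On a word $Z$, a telescoping sum gives $\sum_i(a_iX_i-X_ia_i)Z=DZ+\tau(Z)-Z$. Therefore

$$\sum_i\xi_iX_i=D-1+\Pi_0+\sum_i(X_ia_i+a_i^*X_i).$$

In the same way, right multiplication by $\xi_i$ equals $\tilde a_i+\tilde a_i^*$, where $\tilde a_i=(1\otimes\tau)\partial_i$. These operators also obey (4.2), and $\tilde a_iX_i-X_i\tilde a_i=\Pi_0$. Therefore

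$$\sum_iX_iZ\xi_i=\Big(D\Pi_0+\sum_i(X_i\tilde a_i+\tilde a_i^*X_i)\Big)Z.$$

Since $\|\sum_iX_ia_i\|\le\sqrt K\,\|\sum_ia_i^*a_i\|^{1/2}$, and likewise for $\tilde a_i$, we conclude that

$$\Big\|\sum_i\xi_iX_i-D\Big\|\le1+CK,\qquad\Big\|\sum_iX_iZ\xi_i\Big\|_2\le CK\|Z\|_2\quad(Z\in L_0^2).\tag{4.3}$$

### 4.2 Fixing the scale

We now show that

$$K\le C\sqrt D.\tag{4.4}$$

The idea is that a larger $K$ would make the matrices nearly commute at the top of the spectrum of $Q$. Commuting matrices have $\rho^2=K$, which is incompatible with (4.1).

Set $\Sigma=K^{-2}\sum_{i,j}F_{ij}^*F_{ij}$, $P=1-Q/K$ and $\phi=\Phi/K$. Expanding the commutators gives

$$\Sigma+\phi(P)=K^{-2}\sum_i\xi_iX_i+P(1-P)\le P+\epsilon,\qquad\epsilon=\frac{D+1+CK}{K^2}.$$

Choose a state $\omega$ with $\omega(P)=0$, and let $\Omega$ be its GNS vector. The functionals $\omega_k=\omega\circ\phi^k$ are positive, and $\omega_{k+1}(1)=\omega_k(1)-\omega_k(P)$. By induction,

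$$\omega_k(P)\le k\epsilon,\qquad\omega_k(\Sigma)\le(k+1)\epsilon,\qquad1-k^2\epsilon\le\omega_k(1)\le1.$$

Consider the vector-valued tensor $T_{i_1\dots i_n}=K^{-n/2}X_{i_1}\cdots X_{i_n}\Omega$, whose squared norm is $\omega_n(1)$. Exchanging two adjacent indices changes $T$ by a tensor of squared norm at most $\max_{k\le n-2}\omega_k(\Sigma)\le n\epsilon$. Every permutation is a product of at most $n^2$ such exchanges. So $T$ is within $n^{5/2}\sqrt\epsilon$ of its symmetrization $T_s$.

On the other hand, let $\zeta\in\mathbb C^D$ be a standard complex Gaussian vector. We have $\|\zeta\cdot X\|^2\le2\rho^2|\zeta|^2$. For $n\le D$, Wick's theorem and (4.1) give

$$n!\,\|T_s\|^2=K^{-n}\,\mathbb E\|(\zeta\cdot X)^n\Omega\|^2\le(2\rho^2/K)^n\,D(D+1)\cdots(D+n-1)\le96^n.$$

For $n=300$ this makes $\|T_s\|\le1/2$. Thus $1-n^2\epsilon\le(\frac12+n^{5/2}\sqrt\epsilon)^2$. This forces $\epsilon\ge c$, which proves (4.4).

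### 4.3 Every master field is nearly Gaussian

We rescale by setting $x_i=(2D)^{1/4}X_i$ and $y_i=(2D)^{-1/4}\xi_i$. From now on $Q$, $\Phi$, $L$ and $\partial_i$ refer to $x$. Then

$$y_i=\frac{L_ix_i}{2D}=\frac{\{Q,x_i\}}{2D}-\frac{\Phi(x_i)}D,\qquad\tau(y_iP)=\tau_2(\partial_iP).\tag{4.5}$$

By (4.1)–(4.4), we have $\|\theta\cdot x\|\le C$ and $\|y_i\|\le C$, as well as

$$\sum_iy_ix_i=D+O(\sqrt D),\qquad\Big\|\sum_ix_iZy_i\Big\|_2\le C\sqrt D\,\|Z\|_2\quad(Z\in L_0^2).\tag{4.6}$$

We first deduce a spectral gap, by an argument of the kind used by Dabrowski [16]. For $Z\in L_0^2$, Eq. (4.6) gives

$$\sum_i([x_i,Z],[y_i,Z])=(2D+O(\sqrt D))\|Z\|_2^2.$$

By Cauchy-Schwarz, the left side is at most $C\sqrt D\,\|Z\|_2\,(Z,LZ)^{1/2}$ in modulus. So $L\ge cD$ on $L_0^2$. Since $\|\nabla_1^2\|\le C$, the operator $\Lambda=L_1/(2D)$ has its spectrum on $L_0^2$ in an interval $[c,C]$.

We may also regard $\Lambda$ as an element of $\mathcal M\bar\otimes\mathcal M^{\rm op}$. It does not involve $x_1$. For a real polynomial $f$, the loop equation for $f(\Lambda)P$ therefore reads

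$$(\Lambda f(\Lambda)x_1,P)=\tau_2\big(f(\Lambda)\,\partial_1P\big).$$

This extends to continuous $f$ by approximation. Taking $P=x_1$ and using that $\tau_2$ is faithful, we see that *the spectrum of $\Lambda$ in $\mathcal M\bar\otimes\mathcal M^{\rm op}$ is contained in its spectrum on $L_0^2$*. We may then take $f(s)=1/s$ on $[c,C]$ and get

$$\tau(x_1P)=\tau_2(\Lambda^{-1}\partial_1P).\tag{4.7}$$

In the language of Ref. [17], $\Lambda^{-1}$ plays the role of a free Stein kernel.

Let $\Phi_1=\Phi-x_1\otimes x_1$ and $Y=\Phi_1(x_1)$, so that $\partial_1Y=\Phi_1$. Eq. (4.7) with $P=\Phi_1(Y^{n+1})$ gives

$$\tau(Y^{n+2})=\sum_{k=0}^n\tau_2\big[(Y^k\otimes Y^{n-k})\,\Phi_1\Lambda^{-1}\Phi_1\big]\le C\sum_{k=0}^n\sum_{j,l\ge2}\tau(|Y|^kx_jx_l)\,\tau(|Y|^{n-k}x_lx_j).$$

The matrix $\tau(|Y|^kx_jx_l)$, indexed by $j$ and $l$, is positive with norm at most $C\tau|Y|^k$. So Exercise 3 applies with $\sigma^2=CD$. The same holds for every index, and hence $\Phi(x_i)=O(\sqrt D)$.

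Inserting this in (4.5) and (4.6), we find

$$Q^2+\Phi(Q)=2D^2+O(D^{3/2}).$$

Let $q_-\le q_+$ be the ends of the spectrum of $Q$. Since $q_-Q\le\Phi(Q)\le q_+Q$, we have

$$q_+(q_++q_-)\le2D^2+CD^{3/2},\qquad q_-(q_++q_-)\ge2D^2-CD^{3/2}.$$

Subtracting gives $q_+^2-q_-^2=O(D^{3/2})$, and then $q_\pm=D+O(\sqrt D)$. We have shown that every master field satisfies

$$Q=D+O(\sqrt D),\qquad\Phi(x_i)=O(\sqrt D),\qquad y_i=x_i+O(D^{-1/2}).\tag{4.8}$$

With (4.6), this also gives $\|\Phi(Z)\|_2\le C\sqrt D\|Z\|_2$ on $L_0^2$. Hence $\Lambda=1+O(D^{-1/2})$ on $L_0^2$, and therefore also in $\mathcal M\bar\otimes\mathcal M^{\rm op}$.

### 4.4 Uniqueness from Langevin dynamics

We drive two master fields with the same noise, as was done for convex potentials in Ref. [10]. Our potential is not convex, and (4.8) takes the place of that assumption.

Place two master fields $x$ and $x'$, together with $D$ free Brownian motions $W_i$, in a free product. Solve

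$$x_i(t)=x_i+\sqrt2\,W_i(t)-\int_0^ty_i(x(t'))\,dt',\tag{4.9}$$

and the same equation starting from $x'$. We show in Appendix B that the solutions exist for all $t$ and that their moments do not depend on $t$. In particular, (4.8) holds at all times.

Fix $t\ge\log D$. By (4.8) and variation of constants,

$$x_i(t)=s_i+O(D^{-1/2}),\qquad x_i'(t)=s_i+O(D^{-1/2}),\tag{4.10}$$

where $s_i$ is $\int_0^te^{t'-t}dW_i(t')$ normalized to unit variance.

The $s_i$ are free semicircular variables. The whole algebra is the free product of the algebra they generate with a second algebra, generated by the initial data and the orthogonal modes of $W$. If we treat the elements of the second algebra as constants, then $\tau(s_iP)=\tau_2(\partial_iP)$ [15]. The computation of Sec. 4.1 now gives $s_i=a_i+a_i^*$ and $a_ia_j^*=\delta_{ij}$ on the whole $L^2$ space.

For traceless self-adjoint $z_1,\dots,z_D$ in this algebra, it follows that

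$$\Big|\sum_{i,j}\tau(z_is_jz_is_j)\Big|\le C\sqrt D\,\|z\|_2^2,\qquad\Big|\sum_{i,j}\tau(z_is_js_iz_j)\Big|\le C\sqrt D\,\|z\|_2^2.\tag{4.11}$$

The first bound is proved exactly as the second part of (4.3). For the second bound, write the sum as

$$\sum_{i,j}(a_jz_i,s_iz_j)+\sum_{i,j}(a_j^*z_i,a_iz_j)+\|z\|_2^2,$$

and use Cauchy-Schwarz together with $\sum_ja_j^*a_j\le1$.

Now take $z=x'(t)-x(t)$ and drop the time argument. The noise cancels, so $\dot z=-(y'-y)$. The first part of (4.5) satisfies the exact identity

$$\sum_i\tau\big[z_i(\{Q',x_i'\}-\{Q,x_i\})\big]=\tau\Big[(Q+Q')\sum_iz_i^2\Big]+\tau\big[(Q'-Q)^2\big],$$

which is at least $(2D-C\sqrt D)\|z\|_2^2$. The second part of (4.5) gives

$$\sum_i\tau\big[z_i(\Phi'(x_i')-\Phi(x_i))\big]=\sum_{i,j}\tau\big[z_i(z_jx_i'x_j'+x_jz_ix_j'+x_jx_iz_j)\big].$$

By (4.10), replacing $x$ and $x'$ by $s$ changes this by at most

$$CD^{-1/2}\sum_{i,j}\big(\|z_i\|_2^2+\|z_j\|_2^2\big)\le C\sqrt D\,\|z\|_2^2.$$

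After the replacement, (4.11) bounds all three terms. Hence, for $t\ge\log D$,

$$\frac d{dt}\|z\|_2^2\le-2\big(1-CD^{-1/2}\big)\|z\|_2^2.$$

For $D\ge D_0$, the difference $z$ thus tends to zero in $L^2$. Both solutions are uniformly bounded and have constant moments, so their moments agree. This proves uniqueness.

Existence and (2.8) now follow from Result 1. The $O(D)$ invariance follows because a rotated master field is again a master field.

### 4.5 Extent of scalars: Confirming the $1/D$ expansion

Let $r=\tau(x_1^2)=1+O(D^{-1/2})$ and $\hat Q=Q-Dr=O(\sqrt D)$. Taking $P=\hat Qx_i$ in (4.5) and summing over $i$ gives

$$Dr=r\,\tau(\hat Q^2)+\frac{\tau(\hat Q^2Q)+\tau(\hat Q\,\Phi(\hat Q))}{2D}-\frac1D\sum_i\tau\big(x_i\Phi(x_i)\hat Q\big).$$

By Sec. 4.3, $\tau(\hat Q\,\Phi(\hat Q))=O(D^{3/2})$. In each term of the last sum, replacing the first $x_i$ by $y_i$ costs $O(\sqrt D)$. The loop equation then turns that term into $\tau(x_i^2\hat Q)+\tau(x_i\Phi(x_i))=O(\sqrt D)$. We conclude that

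$$\tau(\hat Q^2)=\tfrac23D+O(\sqrt D).$$

With respect to $\tau_2$, the operator $\Lambda$ therefore has mean $\ell=(1-1/D)r$ and variance

$$\frac{2\tau(\hat Q^2)+4(D-1)r^2+O(\sqrt D)}{4D^2}=\frac4{3D}+O(D^{-3/2}).$$

By (4.7), $r=\tau_2(\Lambda^{-1})$. Expanding in $\Lambda-\ell=O(D^{-1/2})$ gives $r\ell=1+\frac4{3D}+O(D^{-3/2})$, and so

$$r=1+\frac7{6D}+O(D^{-3/2}).$$

For the fourth moment, let $\alpha=\tau(x_1^2x_2^2)$ and $\beta=\tau(x_1x_2x_1x_2)$. The $O(D)$ invariance gives $\tau(x_1^4)=2\alpha+\beta$, and $\tau(y_1x_1)=1$ gives $\alpha-\beta=D/(D-1)$. Also,

$$D(D+1)\alpha+D\beta=\tau(Q^2)=D^2+3D+O(\sqrt D).$$

Solving these, we find $\tau(x_1^4)=2+5/D+O(D^{-3/2})$. Restoring $X_i=(\lambda/D)^{1/4}x_i$ gives (2.9) and completes the proof of Result 2.

The table compares these formulas with the MC data of Ref. [1], which are for $\lambda=1$ and $N=300$. It is only for orientation, since our error bound is not proved at these values of $D$.

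| $D$ | Lower bound on $R^2$ | $R^2$, two terms | $R^2$, MC [1] | $R^4$, two terms | $R^4$, MC [1] |
|---|---|---|---|---|---|
| 3 | 0.707 | 0.802 | 1.129(3) | 1.222 | 2.71(2) |
| 5 | 0.500 | 0.552 | 0.608(2) | 0.600 | 0.765(3) |
| 10 | 0.333 | 0.353 | 0.361(2) | 0.250 | 0.266(3) |

## 5 Summary and future directions

We have shown that the massless Yang-Mills matrix model has a finite, nonzero extent in the 't Hooft limit for every $D\ge3$. This includes the bosonic IKKT model, and also the case $D=3$, where the perturbative argument gave a weaker bound. For large $D$, we have shown that the master field is unique and have proved the first two terms of the expansion of $R^2$ and $R^4$.

We have not computed the constants, so our bounds do not sharpen the numerical estimates at small $D$. The proof of uniqueness needs $D_0\ge300$ and does not reach $D=10$. For $3\le D<D_0$, Result 1 reduces the existence of the large $N$ limit to the uniqueness of bounded solutions of (2.6), which remains open. It would be interesting to see whether bootstrap bounds can replace (4.8) at moderate $D$. Another natural problem is to extend Sec. 4.5 to all orders and so establish the higher coefficients of Ref. [8].

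## Appendices

## A Proof of the resolvent estimate

We prove (3.9). The indices $j,k$ run over $2,\dots,D$, and $\nabla$ denotes the column $(\nabla_j)_j$. The commutators $[\nabla_i,\nabla_l]=\mathrm{ad}F_{il}$ appear in three arrangements:

$$\mathsf f=([\nabla_j,\nabla_k])_{j,k},\qquad\mathsf c=([\nabla_i,\nabla_l])_{1\le i<l\le D},\qquad\mathsf e=([\nabla_1,\nabla_j])_j.$$

The first is a square matrix and the other two are columns. By (3.8), each has size at most $C\|F\|_2$ in the norm $(\mathrm{tr}_2T^*T)^{1/2}$.

From the definition of $d$, we have $(d^*d)_{jk}=\delta_{jk}L-\nabla_k\nabla_j$. Also, $d\nabla$ equals $\mathsf c$ plus the term $\nabla_j\nabla_1$ in each component $(1j)$. Therefore

$$d^*d=L-\nabla\nabla^*+\mathsf f,\qquad d^*d\,\nabla=\nabla\nabla_1^2+d^*\mathsf c+\mathsf e\nabla_1.$$

Let $\tilde G=G_0+\nabla G_1\nabla^*G_0$. Multiplying it by $d^*d+m$ and using these two relations, we find

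$$\tilde G-G=G\,\mathsf f\,G_0+G\,(d^*\mathsf c+\mathsf e\nabla_1)\,G_1\nabla^*G_0.$$

The operators $dG^{1/2}$, $\nabla_1G^{1/2}$, $\nabla_iG_0^{1/2}$ and $\nabla_1G_1^{1/2}$ are contractions. The operators $G^{1/2}$, $G_0^{1/2}$ and $G_1^{1/2}$ have norm at most $m^{-1/2}$. Hence each of the three terms of $\nabla_1(\tilde G-G)\nabla_1$ has size at most $C\|F\|_2/m$.

Next, $\tilde G_{jj}=G_0+\nabla_jG_1\nabla_jG_0$, and

$$[\nabla_j,G_1]=G_1(\nabla_1\mathsf e_j+\mathsf e_j\nabla_1)G_1.$$

By the same bounds, replacing $\nabla_jG_1$ by $G_1\nabla_j$ in $\nabla_1\tilde G_{jj}\nabla_1$ costs at most $C\|F\|_2/m$. After this replacement, the sum over $j$ between the two outer factors $\nabla_1$ is

$$(D-1)G_0+G_1(L-\nabla_1^2)G_0=G_1+(D-2)G_0.$$

This proves (3.9).

## B Stationarity of the Langevin dynamics

Free Brownian motion is norm continuous and $y$ is a polynomial. By Picard iteration, (4.9) has a unique adapted solution for as long as its norm stays finite.

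Let $\tau_t$ denote the moments of $x(t)$, and let $\mathcal D_iP=\sum_{P=Ax_iB}BA$ be the cyclic derivative. The free Itô formula [18, 10] gives

$$\frac d{dt}\tau_t(P)=\sum_i\big[(\tau_t\otimes\tau_t)(\partial_i\mathcal D_iP)-\tau_t(y_i\,\mathcal D_iP)\big].$$

By (4.5), the constant $\tau_0$ solves the same equations.

Consider a compact time interval on which $\|x_i(t)\|\le\kappa$, with $\kappa\ge1$. Let $e_n(t)$ be the maximum of $(2\kappa)^{-|P|}|\tau_t(P)-\tau_0(P)|$ over words of length $|P|\le n$. Clearly $e_n\le2$.

The cyclic derivatives of such a word contain at most $n$ words in total. For each of them, the sum over splittings in the first term is geometric, because of the factor 2 in the weight. Thus

$$e_n(t)\le C_\kappa\,n\int_0^te_{n+2}(t')\,dt'.$$

Iterating $j$ times gives

$$e_n(t)\le2\,(C_\kappa t)^j\,\frac{n(n+2)\cdots(n+2j-2)}{j!}.$$

This tends to zero as $j\to\infty$ when $2C_\kappa t<1$. Repeating the argument on successive intervals shows that $\tau_t=\tau_0$ for as long as the solution exists. The trace is faithful, so moments determine operator norms. The norms are therefore constant, and the solution exists for all times.

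## C Solutions to Exercises

$\star$ **Solution to Exercise 1.** By symmetry and homogeneity, we may take $u=1$ and $v\in[-1,1]$. For (3.1), we first replace the left side by the larger quantity $\max(|u|,|v|)^{p-2}$.

If $v\ge0$, then $A^2\le1$, $h_p\ge1$ and $B\ge1$. If $v=-s<0$, then $h_p=(1+s^{p+1})/(1+s)\ge\frac12$, and

$$A^2/h_p\le(1+s)(1+s^2)^2\le1+s+6s^2\le\tfrac54+7s^2\le B.$$

For (3.1), suppose first that $v\ge1-\epsilon$. Then

$$h_{p-2}\ge\frac{1-(1-\epsilon)^{p-1}}\epsilon\ge\frac1{2\epsilon}.$$

Otherwise $(1-v)^2h_{p-4}\ge\epsilon^2/2$. In both cases the right side of (3.1) is at least 1.

$\star$ **Solution to Exercise 2.** Let $J=\mathrm{tr}\,\xi_iP-\mathrm{tr}_2\partial_iP$, and apply (2.3) to $\eta_i=\bar JP$. This expresses $\langle|J|^2\rangle$ as $N^{-2}$ times the sum of two expectations. One is that of $-\bar J\,\mathrm{tr}[(\partial_iP)(1)]$. The other is that of the derivative of $\bar J$ with respect to $X_i$ in the direction $P-\mathrm{tr}P$. Both quantities are fixed polynomials in normalized traces, so their expectations are bounded by Sec. 3.3.

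$\star$ **Solution to Exercise 3.** By Cauchy-Schwarz, each term with odd $k$ is at most the average of its two neighbours. So $\beta_k=\tau(Y^{2k})$ satisfies

$$\beta_{k+1}\le2\sigma^2\sum_{l=0}^k\beta_l\beta_{k-l}.$$

Comparing with the recursion for the Catalan numbers gives $\beta_k\le(8\sigma^2)^k$. Since $\tau$ is faithful, $\|Y\|^2=\lim_k\beta_k^{1/k}\le8\sigma^2$.
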